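# Reconstruction of Module Categories from Free Modules

Claude

*Autonomous unpublished manuscript*

> Begin at the beginning, and go on till you come to the end: then stop.
>
> Lewis Carroll, *Alice's Adventures in Wonderland*

## 1 Introduction

This note gives a short proof of the central result of Zorman's *Categorical Reconstruction Theory* [Zor26, Theorems 8.48–8.51], obtained jointly with Stroiński [SZ24]. The result reconstructs and classifies module categories over a monoidal category that need be neither finite nor rigid.

Over a finite tensor category $\mathscr C$, a suitable module category consists of the modules over an algebra in $\mathscr C$, see [Ost03] and [EGNO15, Theorem 7.10.1]. A monadic treatment is given in [BZBJ18]. Without rigidity, algebras no longer suffice [DSPS19, Example 2.20], and Stroiński and Zorman replace them by lax module monads.

**Theorem 4.2, abridged.** *Let $\mathscr C$ be an abelian monoidal category and $\mathscr M$ an abelian $\mathscr C$-module category, both with enough projectives, such that all functors $x\otimes-$ and $x\triangleright-$ are right exact. A closed $\mathscr C$-projective $\mathscr C$-generator $\ell\in\mathscr M$ yields an equivalence of module categories*

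$$\mathscr M\simeq\mathscr C^T,\qquad T=\lfloor\ell,-\triangleright\ell\rfloor .$$

*This induces a bijection between equivalence classes of such module categories and right exact lax $\mathscr C$-module monads on $\mathscr C$, taken up to equivalence of their module categories.*

The difficulty lies in the action on $\mathscr C^T$. It is given by coequalisers in the style of Linton [Lin69], and one has to show that it is coherent and agrees with the action on $\mathscr M$. For monoidal monads, the analogous coherence problem has been treated by diagram chases [Sea13], multicategories [AHLF18], and double categories [Böh18]. The proof in [SZ24; Zor26], the only one for module categories that I know of, develops a theory of representable multiactegories [Zor26, Section 8.1.3]. It then compares actions through a reflective embedding into the finite cocompletion of the Kleisli category [Zor26, 8.6–8.9].

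### 1.1 Summary

We replace both constructions by one elementary fact, Lemma 3.2: right exact functors, and the transformations between them, extend uniquely from free modules. The action and its associator are therefore defined on free modules and extended. Every coherence axiom holds because it holds on free modules. The same argument extends module functors, which gives uniqueness of the action and the comparison with $\mathscr M$.

Section 2 recalls the action on the Kleisli category, Section 3 extends it, and Section 4 proves the theorem. We use only the elementary theory of abelian categories, module categories, and monads [ML98; EGNO15]. No result of [SZ24; Zor26] and no monadicity theorem is assumed.

The ingredients have earlier sources.

- The idea that the Kleisli category controls the action is due to [SZ24].
- Lemma 2.3 is well known; compare [PR97], [Fio13, Proposition 2.2], and [Zor26, Corollary 5.33].
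- Lemma 3.2 is an abelian form of a known universal property of Eilenberg–Moore categories, see [Bra14, Chapter 6] and the tensor product over a monad in [Shi22]. A variant appears as [Zor26, Proposition 8.66], after the reconstruction theorem and for a different purpose.
- The equivalence of underlying categories is proved by the classical argument of Morita theory.

The contribution here is the observation that Lemma 3.2 settles existence, coherence, and uniqueness of the action together.

## 2 Preliminaries

**Hypothesis 2.1.** Categories and functors are linear over a field $\Bbbk$, and $\mathscr C$ is a monoidal category. Module categories are left $\mathscr C$-module categories, and *module functor* means strong module functor. Associators and unitors are omitted from formulas.

We call a module category *right exact* if it is abelian and $x\triangleright-$ is right exact for every $x\in\mathscr C$. Nothing is required in the other variable.

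**Definition 2.2.** A *lax module monad* on a module category $\mathscr A$ is a monad $(T,\mu,\eta)$ with morphisms $t_{x,a}\colon x\triangleright Ta\to T(x\triangleright a)$, natural in $x$ and $a$, such that

$$t_{x,a}\circ(x\triangleright\eta_a)=\eta_{x\triangleright a},\tag{L1}$$

$$t_{x,a}\circ(x\triangleright\mu_a)=\mu_{x\triangleright a}\circ Tt_{x,a}\circ t_{x,Ta},\tag{L2}$$

$$t_{1,a}=\mathrm{id},\qquad t_{x\otimes y,a}=t_{x,y\triangleright a}\circ(x\triangleright t_{y,a}).\tag{L3}$$

The Kleisli category of a monad $T$ has $\mathscr A_T(a,b)=\mathscr A(a,Tb)$ and composition $g\bullet f=\mu\circ Tg\circ f$. Let $J\colon\mathscr A\to\mathscr A_T$ be the functor $h\mapsto\eta\circ h$, and let $e_a\in\mathscr A_T(Ta,a)$ be given by $\mathrm{id}_{Ta}$. A *lift* is a module structure $\triangleright_T$ on $\mathscr A_T$ for which $J$ is a strict module functor.

**Lemma 2.3.** *Lax module monad structures on $T$ correspond bijectively to lifts, via*

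$$u\triangleright_Tf=t\circ(u\triangleright f),\qquad t_{x,a}=x\triangleright_Te_a.$$

*Proof.* Given a lift, define $t$ by the second formula. The first then follows from $f=e\bullet Jf$. Moreover, the equality

$$(u\triangleright_TJh)\bullet(x\triangleright_Te)=u\triangleright_T(Jh\bullet e)$$

reads $T(u\triangleright h)\circ t=t\circ(u\triangleright Th)$, so $t$ is natural.

Now let $t$ be any natural transformation and define $\triangleright_T$ by the first formula, so that the second holds. We check that $\triangleright_T$ is a lift exactly when (L1)–(L3) hold.

Axiom (L1) says that $u\triangleright_TJh=J(u\triangleright h)$, which includes preservation of identities. For composition, let $u\colon x\to y$ and $v\colon y\to z$, and put $w=vu\triangleright(Tg\circ f)$. Then

$$vu\triangleright_T(g\bullet f)=t\circ(z\triangleright\mu)\circ w,\qquad (v\triangleright_Tg)\bullet(u\triangleright_Tf)=\mu\circ Tt\circ t\circ w.$$

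Since $w$ can be an identity, preservation of composition is (L2). Finally, (L3) says that the images under $J$ of the unitor and associator are natural on $\mathscr A_T$. They satisfy the pentagon and triangle axioms because $J$ is a functor. □

**Notation 2.4.** Write $F\colon\mathscr A\rightleftarrows\mathscr A^T:U$ for the Eilenberg–Moore adjunction and $\varepsilon$ for its counit. Let $\mathscr F\subseteq\mathscr A^T$ be the full subcategory of modules isomorphic to some $Fa$. The functor

$$\iota\colon\mathscr A_T\to\mathscr A^T,\qquad a\mapsto Fa,\qquad f\mapsto\mu\circ Tf,$$

is an equivalence onto $\mathscr F$, and $\iota J=F$. If $T$ is a lax module monad, we transport $\triangleright_T$ along $\iota$ to an action $\triangleright$ on $\mathscr F$.

## 3 Extending actions from free modules

**Hypothesis 3.1.** In this section, $T$ is a right exact monad on an abelian category $\mathscr A$.

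The functor $U$ creates finite sums, kernels, and cokernels, and it reflects isomorphisms. Hence $\mathscr A^T$ is abelian, and $U$ preserves and reflects exactness. Put $Q=FU$ and $d_m=Q\varepsilon_m-\varepsilon_{Qm}$. For every module $m=(a,\alpha)$, the natural complex

$$Q^2m\xrightarrow{\ d_m\ }Qm\xrightarrow{\ \varepsilon_m\ }m\longrightarrow0\tag{3.1}$$

is exact. Indeed, its image under $U$ splits, since $\alpha\circ\eta_a=\mathrm{id}$ and $(T\alpha-\mu_a)\circ\eta_{Ta}=\eta_a\circ\alpha-\mathrm{id}$.

**Lemma 3.2.** *Let $\mathscr B$ be an abelian category.*

(i) *If $H,H'\colon\mathscr A^T\to\mathscr B$ are right exact, then every natural transformation $\theta\colon H|_{\mathscr F}\Rightarrow H'|_{\mathscr F}$ extends uniquely to $H\Rightarrow H'$. Isomorphisms extend to isomorphisms.*

(ii) *If $G\colon\mathscr F\to\mathscr B$ is a functor with $GF$ right exact, then $\widehat Gm:=\operatorname{coker}Gd_m$ defines a right exact extension of $G$ to $\mathscr A^T$.*

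*Proof.* (i) By (3.1), $H\varepsilon_m$ is a cokernel of $Hd_m$. As $\theta$ is natural with respect to $d_m$, there is a unique $\widehat\theta_m$ with

$$\widehat\theta_m\circ H\varepsilon_m=H'\varepsilon_m\circ\theta_{Qm}.$$

It is natural in $m$, because the right-hand side is natural and $H\varepsilon_m$ is epic. For $m\in\mathscr F$, the morphism $\theta_m$ satisfies this equation, so $\widehat\theta$ extends $\theta$. Every extension satisfies it as well, which gives uniqueness. By uniqueness, the extension of an inverse of $\theta$ is inverse to $\widehat\theta$.

(ii) The functors $GQ^2=(GF)TU$ and $GQ=(GF)U$ are right exact. Since cokernels commute with cokernels, so is $\widehat G$.

If $m\in\mathscr F$, then $\varepsilon_m$ has a section $s$ in $\mathscr F$; for $m=Fa$, take $s=F\eta_a$. Thus

$$\varepsilon_m\circ d_m=0,\qquad\varepsilon_m\circ s=\mathrm{id},\qquad d_m\circ Qs=\mathrm{id}-s\circ\varepsilon_m.$$

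These equations hold in $\mathscr F$, and their images under $G$ show that $G\varepsilon_m$ is a cokernel of $Gd_m$. With this choice of cokernel, naturality of $\varepsilon$ gives $\widehat G|_{\mathscr F}=G$. □

**Theorem 3.3.** *Let $T$ be a right exact lax module monad on a right exact module category $\mathscr A$.*

(i) *The action on $\mathscr F$ extends to a right exact module structure $\blacktriangleright$ on $\mathscr A^T$. In particular, $\iota$ and $F$ are module functors. The action is given by the Linton coequaliser*

$$x\blacktriangleright(a,\alpha)\cong\operatorname{coker}\Bigl(F(x\triangleright Ta)\xrightarrow{\ T(x\triangleright\alpha)\,-\,\mu\circ Tt_{x,a}\ }F(x\triangleright a)\Bigr).\tag{3.2}$$

(ii) *Let $H\colon\mathscr A^T\to\mathscr N$ be a right exact functor to a right exact module category. Every module functor structure on $H\iota$ extends uniquely to $H$.*

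*Proof.* (i) Let $G_x\colon\mathscr F\to\mathscr F\subseteq\mathscr A^T$ be the action of $x$. The functor $G_xF\cong F(x\triangleright-)$ is right exact, so we may set $x\blacktriangleright-:=\widehat{G_x}$.

Any composite of functors $x\blacktriangleright-$ is right exact and restricts on $\mathscr F$ to the corresponding composite of the $G_x$. By Lemma 3.2(i), the action of morphisms $u\colon x\to y$, the associator, and the unitor of $\mathscr F$ extend uniquely to

$$x\blacktriangleright-\ \Rightarrow\ y\blacktriangleright-,\qquad(x\otimes y)\blacktriangleright-\ \cong\ x\blacktriangleright(y\blacktriangleright-),\qquad1\blacktriangleright-\ \cong\ \mathrm{Id}.$$

It remains to check functoriality and linearity in $u$, naturality of the associator in $x$ and $y$, the pentagon, and the triangle. Each is an equality of natural transformations between such composites, and each holds on $\mathscr F$. By uniqueness in Lemma 3.2(i), each holds on $\mathscr A^T$.

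For $m=(a,\alpha)$ we have $d_m=\iota(J\alpha-e_a)$. By Lemma 2.3, $G_xd_m$ is identified, naturally in $x$ and $m$, with $\iota\bigl(J(x\triangleright\alpha)-t_{x,a}\bigr)$. This is the morphism in (3.2).

(ii) A module functor structure on $H\iota$ amounts to one on $H|_{\mathscr F}$, and so provides isomorphisms $x\triangleright H(-)\cong H(x\blacktriangleright-)$ on $\mathscr F$. Both functors are right exact on $\mathscr A^T$, so these isomorphisms extend uniquely. Naturality in $x$ and the two module functor axioms are again equalities of transformations between right exact functors that hold on $\mathscr F$. □

**Corollary 3.4.** *Every right exact module structure on $\mathscr A^T$ for which $\iota$ is a module functor is equivalent to $\blacktriangleright$ via the identity functor.*

*Proof.* Take $H=\mathrm{Id}$ in Theorem 3.3(ii). □

## 4 Reconstruction and classification

### 4.1 The projective case

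**Definition 4.1.** Let $\mathscr C$ be abelian and $\mathscr M$ an abelian module category, both with enough projectives. An object $\ell\in\mathscr M$ is a *closed $\mathscr C$-projective $\mathscr C$-generator* if

- (a) the functor $-\triangleright\ell\colon\mathscr C\to\mathscr M$ has a right adjoint $\lfloor\ell,-\rfloor$;
- (b) $p\triangleright\ell$ is projective whenever $p\in\mathscr C$ is projective;
- (c) every projective of $\mathscr M$ is a direct summand of such a $p\triangleright\ell$.

We then call $(\mathscr M,\ell)$ a *generated pair*, and say that the pair is right exact if $\mathscr M$ is.

**Theorem 4.2.** *Let $\mathscr C$ be an abelian monoidal category with enough projectives.*

(i) *For every generated pair $(\mathscr M,\ell)$, the monad $T=\lfloor\ell,-\triangleright\ell\rfloor$ is a right exact lax module monad, and the comparison functor $K\colon\mathscr M\to\mathscr C^T$ is an equivalence. The action transported along $K$ extends that of the Kleisli category, in the sense that $\iota$ is a module functor.*

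*Suppose further that all functors $x\otimes-$ are right exact, and equip Eilenberg–Moore categories with the action $\blacktriangleright$.*

(ii) *If the pair in* (i) *is right exact, then $K$ is an equivalence of module categories.*

(iii) *For every right exact lax module monad $T$ on $\mathscr C$, the free module $T1$ gives a right exact generated pair $(\mathscr C^T,T1)$.*

(iv) *The assignments $(\mathscr M,\ell)\mapsto\lfloor\ell,-\triangleright\ell\rfloor$ and $T\mapsto(\mathscr C^T,T1)$ are mutually inverse bijections*

$$\left\{\begin{matrix}\text{right exact}\\ \text{generated pairs}\end{matrix}\right\}\Big/(\mathscr M\simeq\mathscr N)\ \longleftrightarrow\ \left\{\begin{matrix}\text{right exact lax}\\ \text{module monads on }\mathscr C\end{matrix}\right\}\Big/(\mathscr C^T\simeq\mathscr C^S),$$

*where $\simeq$ denotes equivalence of module categories.*

*Proof.* (i) Write $L=-\triangleright\ell$ and $R=\lfloor\ell,-\rfloor$, with counit $\mathrm{ev}$. The two comparison functors are

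$$L_T\colon\mathscr C_T\to\mathscr M,\quad a\mapsto La,\quad f\mapsto\mathrm{ev}\circ Lf,\qquad\text{and}\qquad Km=(Rm,R\,\mathrm{ev}_m).$$

They satisfy $L_TJ=L$, $KL_T=\iota$, $KL=F$, and $UK=R$. By adjunction, $L_T$ is fully faithful.

*The lax structure.* The associator $x\triangleright La\cong L(x\otimes a)$ makes $L$ a module functor. As $L_T$ is fully faithful, the rule $L_T(u\triangleright_Tf)=u\triangleright L_Tf$ therefore defines a lift for which $L_T$ is a module functor. By Lemma 2.3, $T$ is a lax module monad. Its structure map $t_{x,a}$ is the transpose of $x\triangleright\mathrm{ev}_{La}$, so this is the usual structure induced by the adjunction.

*Exactness.* Let $q\colon m\to n$ be epic, and choose an epimorphism $p\to Rn$ with $p$ projective. By (b), its transpose $Lp\to n$ lifts along $q$. Hence $p\to Rn$ factors through $Rq$, and $Rq$ is epic. The right adjoint $R$ is thus exact. It follows that $T=RL$ is right exact and that $K$ is exact.

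*The equivalence.* The map $K\colon\mathscr M(La,n)\to\mathscr C^T(Fa,Kn)$ is bijective, because the two adjunctions identify it with the identity of $\mathscr C(a,Rn)$. Since $\mathscr M$ has enough projectives, (c) shows that every $m\in\mathscr M$ has a presentation $La'\to La\to m\to0$. As $K$ is exact, we obtain a commutative diagram with exact rows:

$$\begin{array}{ccccccc}
0&\to&\mathscr M(m,n)&\to&\mathscr M(La,n)&\to&\mathscr M(La',n)\\
&&\downarrow&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\
0&\to&\mathscr C^T(Km,Kn)&\to&\mathscr C^T(Fa,Kn)&\to&\mathscr C^T(Fa',Kn).
\end{array}$$

Thus $K$ is fully faithful. By (3.1), every $T$-module is the cokernel of a morphism $Fb'\to Fb$. By fullness this morphism is some $Kf$, and its cokernel is $K(\operatorname{coker}f)$. So $K$ is an equivalence. For the transported action, $\iota=KL_T$ is a composite of module functors.

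(ii) A quasi-inverse $H$ of $K$ is exact, and $H\iota\cong L_T$ is a module functor. By Theorem 3.3(ii), $H$ is a module functor. Hence $H$ and $K$ are equivalences of module categories.

(iii) By Theorem 3.3(i), $\mathscr C^T$ is a right exact module category and $-\blacktriangleright F1\cong F$. This functor has the right adjoint $U$, which proves (a). For projective $p$, the functor $\mathscr C^T(Fp,-)\cong\mathscr C(p,U-)$ is exact, which proves (b).

Given a module $m$, an epimorphism $p\to Um$ with $p$ projective yields an epimorphism $Fp\to FUm\to m$. Hence $\mathscr C^T$ has enough projectives. This epimorphism splits when $m$ is projective, which proves (c).

(iv) By (iii) and the definition of the two equivalence relations, $T\mapsto(\mathscr C^T,T1)$ is well defined and injective on classes. By (i) and (ii), it sends $\lfloor\ell,-\triangleright\ell\rfloor$ to the class of $(\mathscr M,\ell)$. It is therefore bijective, with the stated inverse. □

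### 4.2 The injective case

Let $\mathscr C$ and $\mathscr M$ be abelian with enough injectives. An object $\ell\in\mathscr M$ is a *coclosed $\mathscr C$-injective $\mathscr C$-cogenerator* if $-\triangleright\ell$ has a left adjoint $\lceil\ell,-\rceil$, and conditions (b) and (c) hold with injectives in place of projectives.

**Corollary 4.3.** *For such a pair $(\mathscr M,\ell)$, the comonad $S=\lceil\ell,-\triangleright\ell\rceil$ is a left exact oplax module comonad. There is an equivalence $\mathscr M\simeq\mathscr C^S$, under which the action on $\mathscr M$ extends that of the Kleisli category.*

*Suppose that all $x\otimes-$ are left exact, and consider the pairs for which all $x\triangleright-$ are left exact. Then $\mathscr M\simeq\mathscr C^S$ as module categories, where $\mathscr C$ acts on $\mathscr C^S$ by the equalisers dual to* (3.2). *The assignments $(\mathscr M,\ell)\mapsto\lceil\ell,-\triangleright\ell\rceil$ and $S\mapsto(\mathscr C^S,S1)$ are mutually inverse bijections between these pairs and left exact oplax module comonads on $\mathscr C$, both taken up to equivalence of module categories.*

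*Proof.* Apply Theorem 4.2 to $\mathscr C^{\mathrm{op}}$ and $\mathscr M^{\mathrm{op}}$, keeping the order of the tensor factors. Left exact oplax module comonads on $\mathscr C$ are precisely right exact lax module monads on $\mathscr C^{\mathrm{op}}$. □

### 4.3 The exactness assumptions

**Remark 4.4.** Theorem 4.2 and Corollary 4.3 are [Zor26, Theorems 8.48–8.51]. Those statements refer to the Linton action, which is constructed under [Zor26, Hypothesis 8.19]: actions are right exact in both variables. We have used only the second variable. If $\otimes$ is also right exact in the first variable, then so is $\blacktriangleright$, by (3.2). The bijection therefore holds under either convention.

Right exactness of the action on $\mathscr M$ is not restated in [Zor26, Theorem 8.48]. Theorem 4.2(i) holds without it, but the identification with the Linton action does not.

**Example 4.5.** Let $\mathscr C$ be the category of finite-dimensional vector spaces graded by the monoid $\{1,s\}$ with $s^2=s$, as in [Zor26, Section 9.4]. Let $\mathscr M$ be the category of finite-dimensional modules over $\Lambda=\Bbbk[z]/(z^2)$. The functor $Em=\ker(z|_m)/zm$ takes values in the modules killed by $z$ and is the identity on them. Thus $E^2=E$, and

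$$V\triangleright m=(V_1\otimes_\Bbbk m)\oplus(V_s\otimes_\Bbbk Em)$$

defines an action. Since $E\Lambda=0$, we have $V\triangleright\Lambda=V_1\otimes_\Bbbk\Lambda$. Hence $(\mathscr M,\Lambda)$ is a generated pair, with $TV=V_1\otimes_\Bbbk\Lambda$ placed in degree $1$.

Let $\delta$ be one-dimensional of degree $s$. Then $T(\delta\otimes-)=0$, so $\delta\blacktriangleright-=0$ by (3.2). On the other hand, $\delta\triangleright\Bbbk=\Bbbk$. Thus $\mathscr M$ and $(\mathscr C^T,\blacktriangleright)$ are not equivalent as module categories, and right exactness cannot be omitted from Theorem 4.2(ii) or Corollary 3.4.
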